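\documentclass[intlimits]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm:main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{{\mathsf{T}}}
\newcommand{\lambdaext}{\lambda_{\mathrm{ext}}}
\newcommand{\lambdaprinc}{\lambda_{\mathrm{princ}}}

\begin{document}

\title{An elementary proof of the $C^1$ property of convex carrying simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mierczy\'nski proved that the carrying simplex of a competitive map, if convex, is a $C^1$ submanifold-with-corners neatly embedded in the non-negative orthant. We give a short proof of this theorem, under the same hypotheses and in every dimension. The map acts on the outer normals of the global attractor by non-negative matrices, and a maximum argument shows that the simplex has just one normal at each point. The proof needs no ergodic theory, no invariant manifold theory and no induction over faces.
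\end{abstract}

\section{Introduction}
\label{sect:intro}

The long-term behaviour of $N$ competing species is often governed by a single invariant hypersurface, which attracts every non-zero state and projects radially onto the probability simplex. M.~W. Hirsch \cite{Hirsch} found this hypersurface for competitive systems of ordinary differential equations, and it has been known as the \emph{carrying simplex} since the work of M.~L. Zeeman \cite{Zeeman}. The theory for maps was developed by Smith \cite{Smith} and by Wang and Jiang \cite{WJ}. See Baigent and Mierczy\'nski \cite{BM} for a recent extension and further references.

A carrying simplex is always Lipschitz, and Hirsch asked whether it is smooth. At the boundary of the orthant it may have singularities \cite{M-peaks}. Sufficient conditions for smoothness were given in \cite{M-1994, Benaim}. Jiang, Mierczy\'nski and Wang \cite[Thm.~A]{JMW} then proved that the simplex is a neatly embedded $C^1$ submanifold-with-corners exactly when, for every ergodic measure on its boundary, the external Lyapunov exponents exceed the principal one.

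Convexity of the carrying simplex has been studied for its connection with global stability \cite{ZZ}, and has been established for particular models \cite{Baigent}. Mierczy\'nski showed that it forces a neat $C^1$ embedding, first for $N=3$ in \cite{M-3d} and then for all $N$ in \cite{M-convex}. We know of no later proof. Both papers verify the criterion of \cite{JMW}. In the general case this takes an induction over the faces, exponential separation on each face, the Oseledets splitting, a measurable family of tangent vectors, and an argument with Birkhoff's ergodic theorem that is credited there to A.~Quas.

\medskip
The present proof works with normals instead of tangent vectors, and it treats the interior and all the faces at once. The unit normals at interior points of the simplex, together with their limits, form a compact invariant set. The second iterate of the map strictly decreases the projective distance between two different normals at the same point. Since a pair at maximal distance is itself the image of a pair, the maximal distance is zero. So the normal is unique, and for a convex hypersurface this gives the $C^1$ property. Neither the criterion of \cite{JMW} nor any lemma of \cite{M-3d, M-convex} is used.

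The ingredients have precedents. Passing to the second iterate to gain strict positivity, and using convexity to exclude tangency to the boundary, both occur in \cite[Lemmas 4.4 and 4.5]{M-convex}, in terms of tangent cones. The action of a competitive map on normals of smooth hypersurfaces is used by Balreira, Elaydi and Lu\'{\i}s \cite{BEL} and by Baigent \cite{Baigent}. The distance is Hilbert's projective metric, whose contraction by positive matrices is due to Birkhoff \cite{Birkhoff} and is a standard way to obtain invariant directions for matrix products \cite{Ruelle}. The variant needed here, for matrices with one positive column, is essentially Markov's averaging argument (see \cite{Seneta}), and we prove it where it is needed. Our contribution is to apply it to the compact set of limiting normals.

\smallskip
Section~\ref{sect:prelim} fixes the setting, Section~\ref{sect:main} states the theorem, and Section~\ref{sect:proof} proves it.

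\section{Carrying simplices: Assumptions and known facts}
\label{sect:prelim}

We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the Euclidean inner product and norm of $\RR^N$, $e_1,\dots,e_N$ for its standard basis, and $\Sigma$ for its unit sphere. The notation $v\le w$ means that $v_i\le w_i$ for all $i$, and $v\ll w$ that $v_i<w_i$ for all $i$. Put
\[
C:=\{x: x\ge 0\},\qquad C^\circ:=\{x:x\gg0\},\qquad
\triangle:=\{y\in C: y_1+\dots+y_N=1\}.
\]
Throughout, $I$ is a nonempty subset of $\{1,\dots,N\}$. The face $C_I$ consists of the points of $C$ whose coordinates outside $I$ vanish, and $\dot C_I:=\{x\in C_I: x_i>0\text{ for all }i\in I\}$.

The map $P=(P_1,\dots,P_N)\colon C\to C$ is subject to the hypotheses of \cite{JMW, M-convex}, whose labels we keep. We abbreviate
\[
A(x):=DP(x)^{-1}.
\]

\begin{itemize}
\item[\textbf{(H1)}] \emph{$P$ extends to a $C^2$ diffeomorphism from an open neighbourhood of $C$ onto an open subset of $\RR^N$.}
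\item[\textbf{(H2)}] \emph{Each of the sets $C_I$, $\dot C_I$ and $C_I\setminus\dot C_I$ contains both its image and its preimage under $P$.}
\item[\textbf{(H3$'$)}] \emph{Let $x\in\dot C_I$. Then $A_{ik}(x)>0$ for all $i,k\in I$. If $v\ge0$ is non-zero and its coordinates in $I$ vanish, then $(A(x)v)_k>0$ for some $k\in I$.}
\item[\textbf{(H4$'$)}] \emph{The half-axis $\dot C_{\{i\}}$ contains exactly one fixed point $u_i$, and there $0<\partial P_i/\partial x_i<1$ and $\partial P_i/\partial x_j<0$ for $j\ne i$.}
\item[\textbf{(H5)}] \emph{If $x\in\dot C_I$ has period $n$, then the eigenvalue of least modulus of $D(P|_{C_I})^n(x)$, which is real, is less than $1$.}
\item[\textbf{(H6)}] \emph{If $x,y\in\dot C_I$ and $P_ix<P_iy$ for all $i\in I$, then $P_ix/P_iy\ge x_i/y_i$ for all $i\in I$.}
\end{itemize}

The last three hypotheses enter only through the existence theorem that defines the carrying simplex \cite[Thm.~0 and Prop.~2.4]{JMW}.

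\begin{theorem}
\label{thm:existence}
There is a compact set $S\subset C\setminus\{0\}$ with $P(S)=S$, called the \emph{carrying simplex}, such that:
\begin{enumerate}
\item[\textup{(i)}] the radial projection $x\mapsto x/(x_1+\dots+x_N)$ maps $S$ homeomorphically onto $\triangle$;
\item[\textup{(ii)}] there are no $x,x'\in S$ with $x\ll x'$;
\item[\textup{(iii)}] $S$ contains the $\omega$-limit set of every non-zero point of $C$;
\item[\textup{(iv)}] $\Gamma:=\{\alpha x: 0\le\alpha\le1,\ x\in S\}$ is the global attractor of $P$; in particular $P(\Gamma)=\Gamma$.
\end{enumerate}
\end{theorem}

By (i), there is a continuous function $\rho\colon\triangle\to(0,\infty)$ with
\[
S=\{\rho(y)\,y: y\in\triangle\},
\]
and $S^\circ:=S\cap C^\circ$ is dense in $S$. By (H2), $P(S^\circ)=S^\circ$.

\section{Statement of the main result}
\label{sect:main}

We use the terminology of \cite[Sect.~3]{M-convex}.

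\begin{definition}
We call $S$ \emph{convex} when $\Gamma$ is a convex set. We call $S$ a \emph{$C^1$ submanifold-with-corners neatly embedded in $C$} when $\rho$ is of class $C^1$, that is, extends to a $C^1$ function on a neighbourhood of $\triangle$.
\end{definition}

\begin{thm:main}[Mierczy\'nski \cite{M-convex}]
Under \textup{(H1)--(H6)}, every convex carrying simplex is a $C^1$ submanifold-with-corners neatly embedded in $C$.
\end{thm:main}

\section{Proof of the Main Theorem}
\label{sect:proof}

From now on $\Gamma$ is convex. A non-zero vector $p$ is a \emph{normal at $x\in S$} if
\[
\ip{p}{z}\le\ip{p}{x}\qquad\text{for all } z\in\Gamma .
\]
At points of $S\setminus S^\circ$ the faces of the orthant contribute normals of their own. To leave these out, we let $\cN$ be the closure in $S\times\Sigma$ of
\[
\cN^\circ:=\{(x,p)\in S^\circ\times\Sigma: p\text{ is a normal at }x\}.
\]
The set $\cN$ is compact. The Main Theorem will follow from the next statement.

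\begin{theorem}
\label{thm:graph}
$\cN$ is the graph of a continuous map $\nu\colon S\to\Sigma$, and $\nu(x)\gg0$ for all $x\in S$.
\end{theorem}

\subsection{Geometrical considerations}

Define a homeomorphism $\Phi$ of $S\times\Sigma$ by
\[
\Phi(x,p):=\left(Px,\ \frac{A(x)^\tr p}{\norm{A(x)^\tr p}}\right).
\]

\begin{lemma}
\label{lm:normals}
\begin{enumerate}
\item[\textup{(a)}] For every $x\in S$ there is $p$ with $(x,p)\in\cN$.
\item[\textup{(b)}] If $(x,p)\in\cN$, then $p$ is a normal at $x$, $p\ge0$, and $\ip{p}{x}>0$.
\item[\textup{(c)}] $\Phi(\cN)=\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point $x\in S^\circ$ lies on the boundary of $\Gamma$, because $\alpha x\notin\Gamma$ for $\alpha>1$. So $\Gamma$ has a supporting hyperplane at $x$. The projection of $\cN$ to $S$ is therefore a compact set containing $S^\circ$, hence is all of $S$.

(b) Let first $(x,p)\in\cN^\circ$, and let $0\ll z\ll x$. The ray through $z$ meets $S$ at a point $\alpha z$, and $\alpha>1$ by Theorem~\ref{thm:existence}(ii). Thus $z\in\Gamma$, and $\ip{p}{x-z}\ge0$. As $x-z$ can be any sufficiently small vector $\gg0$, we get $p\ge0$.

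Being a normal and being non-negative are closed conditions, so they hold on all of $\cN$. For $(x,p)\in\cN$ and any $z\in S^\circ$ we then have $\ip{p}{x}\ge\ip{p}{z}>0$.

(c) Let $p$ be a normal at $x$. Since $P^{-1}(\Gamma)=\Gamma$, the function $z\mapsto\ip{p}{P^{-1}z}$ attains its maximum over $\Gamma$ at $Px$. For $z\in\Gamma$, differentiate it at $Px$ along the segment from $Px$ to $z$, which lies in $\Gamma$. This gives $\ip{p}{A(x)(z-Px)}\le0$, so $A(x)^\tr p$ is a normal at $Px$. The same argument with $P$ and $P^{-1}$ interchanged shows that $DP(x)^\tr q$ is a normal at $x$ whenever $q$ is a normal at $Px$. As $P(S^\circ)=S^\circ$, we obtain $\Phi(\cN^\circ)=\cN^\circ$. Now take closures.
\end{proof}

\subsection{Order-theoretic considerations}

Up to normalization, $\Phi^2$ acts on vectors over $x$ by the matrix
\[
L(x):=\bigl(A(x)A(Px)\bigr)^\tr .
\]

\begin{lemma}
\label{lm:positive}
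Let $x\in S$ and $v\ge0$. Then $L(x)v\ge0$. If $\ip{v}{x}>0$, then $L(x)v\gg0$.
\end{lemma}

\begin{proof}
By (H3$'$) the entries of $A$ are positive on $C^\circ$, so by continuity they are non-negative on $C$. This gives the first assertion.

Let $\ip{v}{x}>0$, and let $I$ be such that $x\in\dot C_I$. Then $v_i>0$ for some $i\in I$, and $Px\in\dot C_I$ by (H2). For any $j$, (H3$'$) provides $k\in I$ with $A_{kj}(Px)>0$: use its first part if $j\in I$, and its second part, applied to $e_j$, if $j\notin I$. Hence
\[
(L(x)v)_j\ge v_i\,A_{ik}(x)\,A_{kj}(Px)>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Every element of $\cN$ is the image under $\Phi^2$ of an element of $\cN$. So Lemmas~\ref{lm:normals}(b) and~\ref{lm:positive} show that $p\gg0$ for all $(x,p)\in\cN$.

For $p,q\gg0$ put
\[
\theta(p,q):=\frac{\max_i\,(p_i/q_i)}{\min_i\,(p_i/q_i)}\ge1 .
\]
(Its logarithm is Hilbert's projective distance.) The function $\theta$ is continuous, is unchanged when $p$ or $q$ is rescaled, and equals $1$ exactly when $p$ and $q$ are proportional. It attains a maximum $\theta^*$ on the compact set of triples $(x,p,q)$ such that $(x,p),(x,q)\in\cN$. Pulling a maximizing triple back by $\Phi^2$, we find $(x,p),(x,q)\in\cN$ with
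\[
\theta(Lp,Lq)=\theta^*,\qquad\text{where } L:=L(x).
\]

Suppose that $\theta^*>1$. Then $p$ and $q$ are not proportional, so the numbers $m:=\min_i(p_i/q_i)$ and $M:=\max_i(p_i/q_i)$ satisfy $m<M$. The vectors $p-mq$ and $Mq-p$ are non-negative. Their inner products with $x$ add up to $(M-m)\ip{q}{x}>0$, so one of these inner products is positive. By Lemma~\ref{lm:positive},
\[
m\,Lq\le Lp\le M\,Lq ,
\]
and one of the two inequalities is strict in every coordinate. Therefore
\[
\theta^*=\theta(Lp,Lq)<\frac{M}{m}=\theta(p,q)\le\theta^*,
\]
a contradiction.

Thus $\theta^*=1$. Together with Lemma~\ref{lm:normals}(a), this says that $\cN$ has exactly one element $(x,\nu(x))$ over each $x\in S$. The map $\nu$ is continuous because its graph is compact.
\end{proof}

\subsection{Differentiability up to the boundary}

What remains is the familiar passage from unique supporting hyperplanes to continuous differentiability (cf.\ \cite[\S25]{Rock}). We write it out because the boundary of $\triangle$ has to be included. For $y\in\triangle$ put
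\[
g(y):=\frac1{\rho(y)},\qquad
n(y):=\frac{\nu(x)}{\ip{\nu(x)}{x}},\quad\text{where } x=\rho(y)y .
\]
By Lemma~\ref{lm:normals}(b) and Theorem~\ref{thm:graph}, $n$ is well defined and continuous. Moreover $\ip{n(y)}{\rho(y')y'}\le1$ for all $y,y'\in\triangle$, with equality when $y'=y$. In other words,
\[
\ip{n(y)}{y'}\le g(y'),\qquad \ip{n(y)}{y}=g(y).
\]
These relations, and the same ones with $y$ and $y'$ interchanged, give
\begin{equation}
\label{eq:taylor}
0\le g(y')-g(y)-\ip{n(y)}{y'-y}\le\ip{n(y')-n(y)}{y'-y}.
\end{equation}
Since $n$ is uniformly continuous, the right-hand side is $o(\norm{y'-y})$ uniformly on $\triangle$. So $g$ is continuously differentiable on the closed simplex, with derivative $\ip{n(y)}{\cdot}$.

The extension to a neighbourhood is supplied by the $C^1$ case of Whitney's theorem \cite{Whitney}: if $g$ and $n$ are continuous on a compact subset of $\RR^N$, and the middle term of \eqref{eq:taylor} is $o(\norm{y'-y})$ uniformly on that set, then $g$ extends to a $C^1$ function on $\RR^N$. The extension is positive near $\triangle$, and its reciprocal extends $\rho$. This proves the Main Theorem. \qed

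\begin{remark}
Differentiating $y\mapsto y/g(y)$ shows that the tangent space of $S$ at $x$ is $\nu(x)^\perp$. As $\nu(x)\gg0$, it is transverse to the linear span of every face $C_I$, which is the geometric content of neat embedding. Note also that, once Theorem~\ref{thm:existence} is granted, the proof uses only first derivatives of $P$.
\end{remark}

\begin{remark}
The inequality between Lyapunov exponents \cite[Thm.~4.1]{M-convex}, from which the Main Theorem was originally deduced, can be read off from Theorem~\ref{thm:graph}. Let $\mu$ be an ergodic invariant probability measure with $\mu(S\cap\dot C_I)=1$, let $j\notin I$, and let $V_I$ be the span of $C_I$. The principal exponent $\lambdaprinc$ is the least Lyapunov exponent of $DP$ on $V_I$. The $j$-th external exponent is the exponent on $V_{I\cup\{j\}}/V_I$, that is, $\lambdaext=-\int\ln A_{jj}\,d\mu$.

By Lemma~\ref{lm:normals}(c), $A(x)^\tr\nu(x)=c(x)\nu(Px)$ with $c$ continuous and positive. By (H3$'$), the $j$-th coordinate of this identity gives $c(x)\nu_j(Px)>A_{jj}(x)\nu_j(x)$ on $S\cap\dot C_I$. Taking logarithms and integrating, we get $\int\ln c\,d\mu>-\lambdaext$. On the other hand, for $i\in I$ and $k\ge1$,
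\[
\ip{\nu(x)}{DP^k(x)^{-1}e_i}=c(x)\cdots c(P^{k-1}x)\,\nu_i(P^kx).
\]
The norm of $DP^k(x)^{-1}$ on $V_I$ has exponential growth rate $-\lambdaprinc$ almost everywhere, so the ergodic theorem gives $-\lambdaprinc\ge\int\ln c\,d\mu$. Hence $\lambdaprinc<\lambdaext$.
\end{remark}

\end{document}
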